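\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\newcommand{\HI}{H^\infty}
\newcommand{\Wa}{\mathcal{W}^\alpha_2}
\newcommand{\Ha}{\mathcal{H}^\alpha_2}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\tma}{\langle t\rangle^{-\alpha}}
\newcommand{\bnorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Spectral multipliers and averaged $R$-boundedness]
{Spectral multipliers and averaged $R$-boundedness: a short proof}
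\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a $0$-sectorial operator on a Banach space. Kriegler and Weis characterized the $R$-bounded Sobolev and H\"ormander calculi of $A$ by $L^2$-averaged $R$-bounds for its imaginary powers, resolvents, semigroup and wave operators. We give a short proof of their theorem. An averaged $R$-bound is determined by scalar $L^2$ norms, so Plancherel's theorem reduces the result to a comparison of weights on the real line. No auxiliary calculus is needed for the wave operators, and Pisier's property $(\alpha)$ is needed only to pass from the Sobolev to the H\"ormander calculus.
\end{abstract}

\maketitle

\section{Introduction}

By H\"ormander's multiplier theorem, $f(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$, if the rescaled dyadic pieces of $f$ are uniformly bounded in a Sobolev space $W^\alpha_2$ with $\alpha>\frac d2$. Such functions form the H\"ormander class $\Ha$. Versions for other operators $A$ (see e.g.\ \cite{Alex,DOS,Meda}) usually start from estimates for one of the following families:
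\begin{itemize}
\item the imaginary powers $A^{it}$,
\item the resolvents $R(\lambda,A)=(\lambda-A)^{-1}$,
\item the analytic semigroup $T(z)=e^{-zA}$,
\item the wave operators $e^{isA}$.
\end{itemize}
Norm bounds or $R$-bounds for these families give sufficient conditions, in general with a loss in $\alpha$; see \cite{KW2}.

Kriegler and Weis \cite{KW} found conditions that are both necessary and sufficient. They call a family $N(\xi)$ $R[L^2]$-bounded if the averages $\int h(\xi)N(\xi)\,d\xi$, $\|h\|_2\le1$, form an $R$-bounded set. Their main result \cite[Theorem 6.1]{KW} says that $R[L^2]$-boundedness of any of the four families, suitably normalized, characterizes the $R$-bounded calculus for a Sobolev algebra $\Wa$. A localization theorem \cite[Theorem 6.4]{KW} then extends this calculus to $\Ha$. Related results are in \cite{Kr,Kr2}.

The purpose of this article is a short proof of both theorems. The proof in \cite{KW} passes back and forth between the operator families by integral transforms. To define and transform the wave operators, it first builds an auxiliary unbounded calculus. We replace this by three observations.

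First, the $R[L^2]$-bound of $N$ depends only on the numbers $\|\spr{N(\cdot)x}{x'}\|_2$, and it does so monotonically. Hence no transform has to be inverted. Second, by one Plancherel formula, each of these numbers is comparable to a weighted $L^2$ norm of the scalar function $\spr{A^{it}x}{x'}$, and it remains to compare the weights. Third, on the range of $\exp(-A^2-A^{-2})$ the wave operators are given by ordinary Cauchy integrals, and the Phragm\'en--Lindel\"of principle extends the Plancherel formula to them. For the localization theorem we factor each piece of a multiplier through two Gaussians, which leaves no off-diagonal terms to estimate.

The resulting Theorem \ref{thm main} is somewhat stronger than the original. The auxiliary calculus and property $(\alpha)$ disappear from the hypotheses, and bounded imaginary powers replace the $\HI$ calculus. Two of the eight conditions are misprinted in the arXiv version of \cite{KW} and fail, as printed, for $A=1$. We prove the corrected versions; see Section \ref{sec comparison}.

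Several ingredients come from earlier work. The Mellin transform as the link between the families, the Mellin transforms of the particular functions, and the use of translations to deal with their zeros are all in \cite{KW}. For the Mellin method see also \cite{Meda,CDMY}. Testing $R$-bounds against functionals is close to the $WR$-boundedness of Kalton and Weis \cite{KaW}, and the randomization in Theorem \ref{thm loc} follows \cite{KaW,KW}. Haak and Haase \cite{HH} compare square functions by subordination and use Gaussian factors in the functional calculus. Our use of the Phragm\'en--Lindel\"of principle is a classical argument from the theory of Hardy spaces. No result of these papers enters the proofs.

Section \ref{sec prelim} fixes the definitions. Section \ref{sec wave} contains the scalar estimates, and Section \ref{sec averaged} turns scalar estimates into averaged $R$-bounds. The two theorems are stated and proved in Section \ref{sec main}. Section \ref{sec comparison} compares their formulation with that of \cite{KW}.

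\section{Preliminaries}\label{sec prelim}

Throughout, $X$ is a complex Banach space, $\alpha>\frac12$, $\R_+=(0,\infty)$ and $\langle t\rangle=(1+t^2)^{1/2}$. The symbols $\lesssim$ and $\cong$ denote one-sided and two-sided estimates up to constants.

\subsection{$0$-sectorial operators}

Put $\Sigma_\nu=\{\lambda\ne0:|\arg\lambda|<\nu\}$. We fix a $0$-sectorial operator $A$ on $X$. This means that $A$ is closed and injective, has dense domain and dense range, has spectrum in $[0,\infty)$, and $\lambda R(\lambda,A)$ is bounded outside every $\overline{\Sigma_\nu}$, $\nu>0$.

We use the basic holomorphic calculus \cite[Chapters 1 and 2]{Ha}. Let $\HI_0(\Sigma_\nu)$ consist of the holomorphic functions on $\Sigma_\nu$ that are $O(\min(|\lambda|,|\lambda|^{-1})^\epsilon)$ for some $\epsilon>0$. On this algebra, the Cauchy integral defines a homomorphism $f\mapsto f(A)$ into $B(X)$. If $\eta,\eta f\in\HI_0(\Sigma_\nu)$ and $\eta(A)$ is injective, then $f(A)=\eta(A)^{-1}(\eta f)(A)$ is a closed operator independent of $\eta$, and $f_1(A)f_2(A)\subset(f_1f_2)(A)$.

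The operator $A$ has a bounded $\HI(\Sigma_\omega)$ calculus if $\|f(A)\|\lesssim\sup_{\Sigma_\omega}|f|$ for $f\in\HI(\Sigma_\omega)$. In that case it has bounded imaginary powers, that is, $A^{it}\in B(X)$ and $\sup_{|t|\le1}\|A^{it}\|<\infty$.

We set
\[
g(\lambda)=\exp(-\lambda^2-\lambda^{-2}),\qquad D=g(A)X .
\]
The operator $g(A)$ is injective and $D$ is dense. To see this, let $\rho(\lambda)=\lambda(1+\lambda)^{-2}$, so that $\rho(A)$ is injective with dense range. The operators $(g^\tau\rho)(A)$ depend analytically on $\tau>0$, contain the factor $g(A)$ for $\tau>1$, and tend to $\rho(A)$ as $\tau\to0$. Hence the kernels of $g(A)$ and $g(A)'$ lie in those of $\rho(A)$ and $\rho(A)'$, which are trivial.

Let $f$ be holomorphic on $\Sigma_\nu$ with $|f(\lambda)|\le C\exp(C|\lambda|+C/|\lambda|)$. Then $f(A)$ is defined on $D$, and for $x=g(A)y$ and $0<\sigma<\min(\nu,\frac\pi4)$,
\begin{equation}\label{eq Cauchy}
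f(A)x=\frac1{2\pi i}\int_{\partial\Sigma_\sigma}f(\lambda)g(\lambda)R(\lambda,A)y\,d\lambda .
\end{equation}
This covers all the operator families below, including the wave operators.

\subsection{Rademacher sums and $R$-boundedness}

Let $\epsilon_j,\epsilon_n',\epsilon_{jn}$ be independent random signs. The $R$-bound $R(\mathcal T)\in[0,\infty]$ of $\mathcal T\subset B(X)$ is the best constant in
\[
\E\bnorm{\sum_j\epsilon_jT_jx_j}\le C\,\E\bnorm{\sum_j\epsilon_jx_j}\qquad(T_j\in\mathcal T,\ x_j\in X),
\]
where the sums are finite. The set $\mathcal T$ is $R$-bounded if $R(\mathcal T)<\infty$. The space $X$ has property $(\alpha)$ if $\E\E'\|\sum\epsilon_j\epsilon_n'x_{jn}\|\cong\E\|\sum\epsilon_{jn}x_{jn}\|$. In that case, for $T_{jn}\in\mathcal T$,
\begin{equation}\label{eq alpha}
\E\E'\bnorm{\sum_{j,n}\epsilon_j\epsilon_n'T_{jn}x_{jn}}\lesssim R(\mathcal T)\,\E\E'\bnorm{\sum_{j,n}\epsilon_j\epsilon_n'x_{jn}} .
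\end{equation}

\subsection{Sobolev and H\"ormander classes}

The Mellin transform $Mf(t)=\int_0^\infty f(s)s^{-it}\frac{ds}s$ is the Fourier transform of $f\circ\exp$. Let $\Wa$ be the space of functions on $\R_+$ with $f\circ\exp\in W^\alpha_2(\R)$, normed by
\[
\|f\|_{\Wa}=\|\langle t\rangle^\alpha Mf(t)\|_{L^2(\R)} .
\]
The norm is dilation invariant, and $\|f_1f_2\|_{\Wa}\lesssim\|f_1\|_{\Wa}\|f_2\|_{\Wa}$ since $\alpha>\frac12$. The functions with $Mf\in C_c(\R)$ form a dense subalgebra, and they extend to elements of $\HI(\Sigma_\pi)$.

Fix $\psi\in C_c^\infty(\R_+)$ such that the functions $\psi_n=\psi(e^{-n}\cdot)$, $n\in\Z$, sum to $1$. The class $\Ha$ is defined by the norm
\[
\|f\|_{\Ha}=\sup_n\|\psi_nf\|_{\Wa}.
\]
It contains $\Wa$ continuously.

Let $\gamma(\lambda)=\exp(-(\log\lambda)^2)$ and $\gamma_n=\gamma(e^{-n}\cdot)$. The operator $\gamma(A)$ is injective with dense range, because it is a commuting factor of $g(A)$. For $f\in\Ha$ we write
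\begin{equation}\label{eq factor}
\psi_nf=\gamma_nf_n\gamma_n,\qquad\text{where}\quad\|f_n\|_{\Wa}\lesssim\|f\|_{\Ha}.
\end{equation}
Indeed, take $f_n=\chi(e^{-n}\cdot)\psi_nf$, where $\chi\in C_c^\infty(\R_+)$ equals $\gamma^{-2}$ on the support of $\psi$. Since $\gamma\gamma_n^2$ is $e^{-2n^2/3}$ times a dilate of $\gamma^3$, it follows that
\begin{equation}\label{eq series}
\gamma f=\sum_{n\in\Z}\gamma\psi_nf\quad\text{with convergence in }\Wa .
\end{equation}

\begin{defi}
The operator $A$ has an \emph{$R$-bounded $\Wa$ calculus} if the operators $f(A)$ with $f\in\bigcap_{\omega<\pi}\HI(\Sigma_\omega)$ and $\|f\|_{\Wa}\le1$ form an $R$-bounded subset of $B(X)$. By density, $f\mapsto f(A)$ then extends to a homomorphism on $\Wa$ that maps the unit ball to an $R$-bounded set.

In this situation we put $f(A)=\gamma(A)^{-1}(\gamma f)(A)$ for $f\in\Ha$. We say that $A$ has an \emph{$R$-bounded $\Ha$ calculus} if, in addition, $\{f(A):\|f\|_{\Ha}\le1\}$ is an $R$-bounded subset of $B(X)$.
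\end{defi}

\section{Wave operators and imaginary powers}\label{sec wave}

In this section we fix $x\in D$ and $x'\in X'$ and put
\[
u(t)=\spr{A^{it}x}{x'} .
\]
Constants implied by $\lesssim$ and $\cong$ do not depend on $x$ and $x'$. By \eqref{eq Cauchy}, $u$ is continuous and $u(t)=O(e^{\sigma|t|})$ for every $\sigma>0$.

Suppose that $f(\lambda)=\frac1{2\pi}\int_\R k(t)\lambda^{it}\,dt$, where $k(t)=O(e^{-\nu|t|})$ for some $\nu>0$. Fubini's theorem in \eqref{eq Cauchy}, with $\sigma<\nu$, gives
\begin{equation}\label{eq rep}
\spr{f(A)x}{x'}=\frac1{2\pi}\int_\R k(t)u(t)\,dt .
\end{equation}
This applies to every $f\in\HI_0(\Sigma_\kappa)$, with $k=Mf$. Indeed, rotating the ray of integration shows that $Mf(t)=O(e^{-\nu|t|})$ for all $\nu<\kappa$, and Fourier inversion gives the required form of $f$.

All our families are built from dilates of a single function $\phi$. We measure them by
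\[
J_\phi(\vartheta)=\Bigl(\sum_\pm\int_0^\infty\bigl|\spr{\phi(se^{\pm i\vartheta}A)x}{x'}\bigr|^2\,\frac{ds}s\Bigr)^{1/2}.
\]

\begin{prop}\label{prop Planch}
Let $0<\kappa\le\pi$, and let $\phi\in\HI_0(\Sigma_\nu)$ for all $\nu<\kappa$. Then, for $0\le\vartheta<\kappa$,
\[
J_\phi(\vartheta)^2=\frac1\pi\int_\R\cosh(2\vartheta t)\,|M\phi(t)u(t)|^2\,dt<\infty .
\]
\end{prop}

\begin{proof}
By \eqref{eq rep},
\[
\spr{\phi(e^{r\pm i\vartheta}A)x}{x'}=\frac1{2\pi}\int_\R e^{irt}e^{\mp\vartheta t}M\phi(t)u(t)\,dt\qquad(r\in\R).
\]
The integrand decays exponentially. Apply Plancherel's theorem.
\end{proof}

Wave operators correspond to the boundary case $\vartheta=\kappa=\frac\pi2$. Let $a=\alpha-\frac12$ and $m\in\N$. We consider the functions
\begin{equation}\label{eq wave}
\begin{aligned}
\phi(\zeta)&=\zeta^{-a}(e^{-\zeta}-1)^m&&\text{for }a<m,\\
\phi(\zeta)&=\zeta^{-a}\Bigl(e^{-\zeta}-\sum_{j=0}^{m-1}\frac{(-\zeta)^j}{j!}\Bigr)&&\text{for }m-1<a<m .
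\end{aligned}
\end{equation}
Both belong to $\HI_0(\Sigma_{\pi/2})$, and both satisfy $|\phi(\zeta)|\le|\zeta|^{m-a}e^{m|\zeta|}$ on $\Sigma_\pi$. We put
\[
w_\phi(t)=e^{\pi|t|/2}|M\phi(t)| .
\]

We shall use the Phragm\'en--Lindel\"of principle \cite[\S5.61]{Ti} in the following form. Let $F$ be holomorphic in a sector of opening $\pi/b$, continuous on its closure, and $O(\exp|\zeta|^c)$ for some $c<b$. Then any bound for $|F|$ on the boundary holds throughout the sector.

\begin{prop}\label{prop boundary}
For $\phi$ as in \eqref{eq wave} we have $J_\phi(\frac\pi2)\cong\|w_\phi u\|_2$, where both sides may be infinite.
\end{prop}

\begin{proof}
Let $F(\zeta)=\spr{\phi(\zeta A)x}{x'}$. We use \eqref{eq Cauchy} with $\sigma=\frac\pi6$. On this contour,
\[
|g(\lambda)|=e^{-(|\lambda|^2+|\lambda|^{-2})/2},\qquad m|\zeta\lambda|\le m^2|\zeta|^2+\tfrac14|\lambda|^2 .
\]
Hence $F$ is holomorphic on $\Sigma_{2\pi/3}$ and $|F(\zeta)|\le C|\zeta|^{m-a}e^{m^2|\zeta|^2}$. In particular, $F$ is continuous on the closed right half-plane.

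By Proposition \ref{prop Planch} and monotone convergence, $J_\phi(\vartheta)$ increases to a limit $L\cong\|w_\phi u\|_2$ as $\vartheta\uparrow\frac\pi2$. Fatou's lemma gives $J_\phi(\frac\pi2)\le L$.

For the converse, assume that $J_\phi(\frac\pi2)<\infty$. Take $h\in C_c(\R_+)$ of norm at most $1$ in $L^2(ds/s)$, and put
\[
F_h(\zeta)=\int_0^\infty h(s)F(s\zeta)\,\frac{ds}s .
\]
This function is holomorphic in the right half-plane, continuous on its closure, and $O(e^{C|\zeta|^2})$. By the Cauchy--Schwarz inequality, $|F_h|\le J_\phi(\vartheta)$ on the rays $\arg\zeta=\pm\vartheta$. Thus $F_h$ is bounded on the four rays $\arg\zeta=\pm\frac\pi6,\pm\frac\pi2$. They cut the half-plane into three sectors of opening $\frac\pi3$, so $F_h$ is bounded by the Phragm\'en--Lindel\"of principle.

The same principle, now on the half-plane, gives $|F_h|\le J_\phi(\frac\pi2)$. Evaluate at $\zeta=e^{\pm i\vartheta}$ and take the supremum over $h$. This yields $J_\phi(\vartheta)\le\sqrt2\,J_\phi(\frac\pi2)$ for all $\vartheta<\frac\pi2$, and so $L\le\sqrt2\,J_\phi(\frac\pi2)$.
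\end{proof}

The weight $w_\phi$ may have zeros, but on average it is comparable to $\tma$.

\begin{lem}\label{lem weight}
For $\phi$ as in \eqref{eq wave} and $t\in\R$,
\[
w_\phi(t)\lesssim\tma\lesssim\int_0^1w_\phi(t+r)\,dr .
\]
\end{lem}

\begin{proof}
Integration by parts in Euler's integral gives the classical formula
\[
\Gamma(z)=\int_0^\infty s^z\Bigl(e^{-s}-\sum_{j=0}^{m-1}\frac{(-s)^j}{j!}\Bigr)\frac{ds}s\qquad(-m<\Re z<1-m).
\]
Write $(e^{-s}-1)^m=\sum_{l=1}^mc_l(e^{-ls}-1)$ with $c_l=(-1)^{m-l}\binom ml$. The case $m=1$ of the formula shows that
\[
\int_0^\infty s^z(e^{-s}-1)^m\,\frac{ds}s=\Gamma(z)\sum_{l=1}^mc_ll^{-z}
\]
for $-1<\Re z<0$, and by analytic continuation for $-m<\Re z<0$. So in both cases of \eqref{eq wave},
\[
M\phi(t)=\Gamma(-a-it)P(t)\quad(t\ne0),\qquad P(t)=\sum_{l=1}^mp_l\,l^{it},
\]
with coefficients $p_l$ that are not all zero.

By Stirling's formula, $|\Gamma(-a-it)|\cong|t|^{-\alpha}e^{-\pi|t|/2}$ for $|t|\ge1$. Since $M\phi$ and $P$ are bounded and $\Gamma$ has no zeros, we obtain
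\[
|P(t)|\tma\lesssim w_\phi(t)\lesssim\tma\qquad(t\in\R).
\]
Finally, the functions $r\mapsto l^{ir}$, $1\le l\le m$, are linearly independent on $[0,1]$. As all norms on their span are equivalent,
\[
\int_0^1|P(t+r)|\,dr\cong\sum_l|p_l\,l^{it}|=\sum_l|p_l|>0
\]
uniformly in $t$.
\end{proof}

\section{Averaged $R$-boundedness}\label{sec averaged}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. Let $(N(\xi))_{\xi\in\Omega}$ be operators defined on $D$ such that $N(\cdot)x$ is strongly measurable for every $x\in D$.

\begin{defi}[{\cite[Definition 5.1]{KW}}]
Suppose that for every $h\in L^2(\Omega)$ there is $N_h\in B(X)$ with
\begin{equation}\label{eq Nh}
\spr{N_hx}{x'}=\int_\Omega h(\xi)\spr{N(\xi)x}{x'}\,d\mu(\xi)\qquad(x\in D,\ x'\in X'),
\end{equation}
the integral being absolutely convergent. Then we put
\[
R[L^2(\Omega)](N)=R(\{N_h:\|h\|_2\le1\}).
\]
Otherwise we put $R[L^2(\Omega)](N)=\infty$. The family is \emph{$R[L^2(\Omega)]$-bounded} if this number is finite.
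\end{defi}

Call a finite sequence $(x_j,x_j')_{j=1}^n$ in $D\times X'$ a \emph{test system} if
\[
\E\bnorm{\sum_j\epsilon_jx_j}\le1\qquad\text{and}\qquad\Bigl|\sum_j\spr{y_j}{x_j'}\Bigr|\le\E\bnorm{\sum_j\epsilon_jy_j}\quad(y_j\in X).
\]
The Hahn--Banach theorem on $X^n$ and the density of $D$ give, for $\mathcal T\subset B(X)$,
\begin{equation}\label{eq dual}
R(\mathcal T)=\sup\Bigl|\sum_j\spr{T_jx_j}{x_j'}\Bigr|,
\end{equation}
where the supremum runs over all test systems and all $T_j\in\mathcal T$.

\begin{lem}\label{lem scalar}
With the supremum taken over all test systems,
\[
R[L^2(\Omega)](N)=\sup\sum_j\|\spr{N(\cdot)x_j}{x_j'}\|_{L^2(\Omega)} .
\]
\end{lem}

\begin{proof}
If the operators $N_h$ exist, take $T_j=N_{h_j}$ in \eqref{eq dual} and maximize over each $h_j$ separately. This gives the formula.

It remains to show that the $N_h$ exist when the right-hand side has a finite value $C$. Test systems of length one give $\|\spr{N(\cdot)x}{x'}\|_2\le C\|x\|\|x'\|$. Hence \eqref{eq Nh} defines $N_hx\in X''$, of norm at most $C\|h\|_2\|x\|$. This element lies in $X$ if $hN(\cdot)x$ is Bochner integrable. Such $h$ are dense in $L^2(\Omega)$, so it lies in $X$ for every $h$. Now extend $N_h$ from $D$ to $X$ by continuity.
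\end{proof}

For a measurable weight $w\ge0$ on $\R$ we put
\[
\RR(w)=R[L^2(\R)](w(t)A^{it})=\sup\sum_j\|wu_j\|_2,\qquad u_j(t)=\spr{A^{it}x_j}{x_j'} .
\]
Clearly $\RR$ is monotone and positively homogeneous. Lemma \ref{lem scalar} gives the following principle, which is all we need in order to change families:
\begin{equation}\label{eq principle}
\begin{gathered}
\text{if }\ \|\spr{N(\cdot)x}{x'}\|_2\cong\|wu\|_2\ \text{ for all }x\in D,\ x'\in X',\\
\text{then }\ R[L^2](N)\cong\RR(w).
\end{gathered}
\end{equation}
The lemma also shows that if $\Omega$ is split into two parts, then $R[L^2(\Omega)](N)$ is comparable to the larger of the bounds over the two parts.

\begin{lem}\label{lem rules}
\leavevmode
\begin{enumerate}
\item[(a)] Let $w_r(t)\ge0$ be jointly measurable, and let $\RR(w_r)\le b(r)$ with $b\in L^1(0,1)$. Then $\RR(\int_0^1w_r\,dr)\le\int_0^1b(r)\,dr$.
\item[(b)] If $A^{-ir}$ is bounded, then $\RR(w(\cdot+r))\le\|A^{-ir}\|\,\RR(w)$.
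\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Minkowski's inequality, applied to each test system. For (b), note that $\|w(\cdot+r)u_j\|_2=\|w\,u_j(\cdot-r)\|_2$ and $u_j(t-r)=\spr{A^{it}A^{-ir}x_j}{x_j'}$. The pairs $(A^{-ir}x_j/\|A^{-ir}\|,\,x_j')$ again form a test system.
\end{proof}

\section{Main results}\label{sec main}

\begin{thm}\label{thm main}
Let $A$ be a $0$-sectorial operator with bounded imaginary powers on a Banach space $X$, and let $\alpha>\frac12$. Consider the following conditions.

\medskip\noindent\textit{Sobolev calculus}
\begin{enumerate}
\item[(1)] $A$ has an $R$-bounded $\Wa$ calculus.
\end{enumerate}
\textit{Imaginary powers}
\begin{enumerate}
\item[(2)] $\tma A^{it}$ is $R[L^2(\R)]$-bounded.
\end{enumerate}
\textit{Resolvents}
\begin{enumerate}
\item[(3)] For some (or all) $\beta\in(0,1)$,
\[
R[L^2(\R_+,\tfrac{ds}s)]\bigl(s^\beta A^{1-\beta}R(e^{i\theta}s,A)\bigr)\lesssim|\theta|^{-\alpha}\qquad(0<|\theta|<\pi).
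\]
\item[(4)] For some (or all) $\beta\in(0,1)$ and $\theta_0\in(0,\pi]$, the family
\[
|\theta|^{\alpha-\frac12}s^\beta A^{1-\beta}R(e^{i\theta}s,A)\qquad(s>0,\ 0<|\theta|\le\theta_0)
\]
is $R[L^2(\frac{ds}s\,d\theta)]$-bounded.
\end{enumerate}
\textit{Analytic semigroup}
\begin{enumerate}
\item[(5)] $R[L^2(\R_+,ds)](A^{1/2}T(e^{i\theta}s))\lesssim(\frac\pi2-|\theta|)^{-\alpha}$ for $|\theta|<\frac\pi2$.
\item[(6)] The family
\[
\Bigl\langle\frac{\Im z}{\Re z}\Bigr\rangle^{-\alpha}(\Re z)^{-1/2}A^{1/2}T(z)\qquad(\Re z>0)
\]
is $R[L^2]$-bounded with respect to area measure.
\end{enumerate}
\textit{Wave operators}
\begin{enumerate}
\item[(7)] For some (or all) integers $m>\alpha-\frac12$, the family
\[
|s|^{-\alpha}A^{\frac12-\alpha}(e^{isA}-1)^m
\]
is $R[L^2(\R)]$-bounded.
\item[(8)] For the integer $m$ with $m-1<\alpha-\frac12<m$, the family
\[
|s|^{-\alpha}A^{\frac12-\alpha}\Bigl(e^{isA}-\sum_{j=0}^{m-1}\frac{(isA)^j}{j!}\Bigr)
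\]
is $R[L^2(\R)]$-bounded.
\end{enumerate}
Then (1), (2), (4), (6) and (7) are equivalent. If $\alpha-\frac12$ is not an integer, they are also equivalent to (8). They imply (3) and (5). Conditions (3) and (5) are equivalent to each other, and imply that $A$ has an $R$-bounded $\mathcal W^{\alpha+\epsilon}_2$ calculus for every $\epsilon>0$.
\end{thm}

\begin{proof}
Write $v_\alpha(t)=\tma$ and $e_\delta(t)=e^{-\delta|t|}$. Condition (2) says that $\RR(v_\alpha)<\infty$. We shall use that, for fixed $b,c>0$,
\begin{equation}\label{eq elem}
\int_0^c\delta^{b-1}e^{-\delta|t|}\,d\delta\cong\langle t\rangle^{-b}.
\end{equation}
This is clear for $|t|\le1$, and follows for $|t|>1$ by substituting $\delta|t|$.

\medskip\noindent(1) $\Rightarrow$ (2).
Let $h\in C_c(\R)$ with $\|h\|_2\le1$, and define $f$ by $Mf=hv_\alpha$. Then $\|f\|_{\Wa}\le1$, and $\int hv_\alpha u=2\pi\spr{f(A)x}{x'}$ by \eqref{eq rep}. Apply this to each member of a test system, with its own $h$. By \eqref{eq dual}, $\RR(v_\alpha)$ is at most $2\pi$ times the $R$-bound of the calculus.

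\medskip\noindent(2) $\Rightarrow$ (1).
Let $N(t)=v_\alpha(t)A^{it}$. For $f\in\Wa$ put $\Phi(f)=\frac1{2\pi}N_h$ with $h=Mf/v_\alpha$. The linear map $\Phi$ sends the unit ball of $\Wa$ to an $R$-bounded set. If $Mf\in C_c(\R)$, or if $f\in\HI_0(\Sigma_\nu)$ for some $\nu$, then \eqref{eq rep} gives $\Phi(f)=f(A)$ on $D$, and hence on $X$ since $f(A)$ is closed. The first class is a dense subalgebra, so $\Phi$ is multiplicative. For any $f\in\Wa\cap\HI(\Sigma_\omega)$ we now get
\[
g(A)\Phi(f)=\Phi(gf)=(gf)(A).
\]
This means that $f(A)=\Phi(f)$, and (1) follows.

\medskip\noindent\textit{The weights for resolvents and the semigroup.}
We treat both at once, using
\[
\begin{aligned}
\phi(\zeta)&=\frac{\zeta^{1-\beta}}{1+\zeta},&\quad\kappa&=\pi,&\quad M\phi(t)&=\frac\pi{\sin\pi(1-\beta-it)},\\
\phi(\zeta)&=\zeta^{1/2}e^{-\zeta},&\kappa&=\tfrac\pi2,&M\phi(t)&=\Gamma(\tfrac12-it).
\end{aligned}
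\]
In both cases $|M\phi(t)|\cong e^{-\kappa|t|}$. Hence Proposition \ref{prop Planch} gives
\begin{equation}\label{eq rays}
J_\phi(\kappa-\delta)\cong\|e_\delta u\|_2\qquad\text{uniformly in }0<\delta\le\kappa .
\end{equation}
Up to factors of modulus one, the operators
\[
s^\beta A^{1-\beta}R(e^{\pm i\delta}s,A)\qquad\text{and}\qquad s^{1/2}A^{1/2}T(e^{\pm i(\frac\pi2-\delta)}s)
\]
equal $\phi(s^{-1}e^{\pm i(\kappa-\delta)}A)$ and $\phi(se^{\pm i(\kappa-\delta)}A)$, respectively.

\medskip\noindent(2) $\Leftrightarrow$ (4) and (2) $\Leftrightarrow$ (6).
In the polar coordinates $z=se^{\pm i(\frac\pi2-\delta)}$, the squared weight in (6) times area measure equals $(\sin\delta)^{2\alpha-1}\,ds\,d\delta$. So let $N$ be the family in (4) or (6), and let $c=\theta_0$ or $c=\frac\pi2$, respectively. By \eqref{eq rays}, Tonelli's theorem and \eqref{eq elem},
\[
\|\spr{N(\cdot)x}{x'}\|_2^2\cong\int_0^c\delta^{2\alpha-1}\|e_\delta u\|_2^2\,d\delta\cong\|v_\alpha u\|_2^2 .
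\]
Now apply \eqref{eq principle}.

\medskip\noindent\textit{Conditions} (3) \textit{and} (5).
By \eqref{eq rays} and \eqref{eq principle}, and since $e_\delta$ decreases in $\delta$, each of them is equivalent to
\begin{equation}\label{eq star}
\RR(e_\delta)\lesssim\delta^{-\alpha}\qquad(0<\delta\le1).
\end{equation}
As $e_\delta\lesssim\delta^{-\alpha}v_\alpha$ for $0<\delta\le1$, condition (2) implies \eqref{eq star}. Conversely, \eqref{eq star}, \eqref{eq elem} and Lemma \ref{lem rules}(a) give
\[
\RR(v_{\alpha+\epsilon})\lesssim\RR\Bigl(\int_0^1\delta^{\alpha+\epsilon-1}e_\delta\,d\delta\Bigr)\lesssim\int_0^1\delta^{\epsilon-1}\,d\delta<\infty .
\]
This is (2), and hence (1), with $\alpha+\epsilon$ in place of $\alpha$.

\medskip\noindent(2) $\Leftrightarrow$ (7) and (2) $\Leftrightarrow$ (8).
Let $N$ be the family in question, and let $\phi$ be the corresponding function in \eqref{eq wave}. Up to a factor of modulus one, $N(s)=|s|^{-1/2}\phi(-isA)$. Therefore $\|\spr{N(\cdot)x}{x'}\|_2=J_\phi(\frac\pi2)$. Proposition \ref{prop boundary} and \eqref{eq principle} give $R[L^2(\R)](N)\cong\RR(w_\phi)$. Finally, by Lemmas \ref{lem weight} and \ref{lem rules},
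\[
\RR(w_\phi)\lesssim\RR(v_\alpha)\lesssim\sup_{0\le r\le1}\|A^{-ir}\|\;\RR(w_\phi).\qedhere
\]
\end{proof}

The second theorem allows us to replace $\Wa$ by $\Ha$ in condition (1).

\begin{thm}\label{thm loc}
Let $X$ have property $(\alpha)$, and let $A$ be $0$-sectorial with a bounded $\HI(\Sigma_\sigma)$ calculus for some $\sigma\in(0,\pi]$. For $\alpha>\frac12$, the operator $A$ has an $R$-bounded $\Wa$ calculus if and only if it has an $R$-bounded $\Ha$ calculus.
\end{thm}

\begin{proof}
Only the forward implication needs proof. The sum $\sum_n|\gamma_n|$ is bounded on $\Sigma_\pi$. Hence the $\HI$ calculus provides a constant $K$ such that
\[
G=\sum_{|n|\le N}\epsilon_n'\gamma_n(A)\quad\text{satisfies}\quad\|G\|\le K
\]
for all $N$ and all choices of signs. For $f\in\Ha$, the factorization \eqref{eq factor} and the orthogonality of the signs give
\[
S_N(f):=\sum_{|n|\le N}(\psi_nf)(A)=\E'\Bigl[G\sum_{|n|\le N}\epsilon_n'f_n(A)\gamma_n(A)\Bigr].
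\]
Take finitely many $x_j\in X$ and $f^{(j)}$ in the unit ball of $\Ha$. By \eqref{eq factor}, the operators $f_n^{(j)}(A)$ lie in a fixed $R$-bounded set. So \eqref{eq alpha} yields
\begin{align*}
\E\bnorm{\sum_j\epsilon_jS_N(f^{(j)})x_j}
&\le K\,\E\E'\bnorm{\sum_{j,n}\epsilon_j\epsilon_n'f_n^{(j)}(A)\gamma_n(A)x_j}\\
&\lesssim K\,\E\E'\bnorm{G\sum_j\epsilon_jx_j}\le K^2\,\E\bnorm{\sum_j\epsilon_jx_j},
\end{align*}
uniformly in $N$.

By \eqref{eq series}, $S_N(f)\gamma(A)=\gamma(A)S_N(f)$ converges to $(\gamma f)(A)$ in norm. The $S_N(f)$ are uniformly bounded and $\gamma(A)$ has dense range, so $S_N(f)$ converges strongly. Its limit $S$ satisfies $\gamma(A)S=(\gamma f)(A)$, that is, $S=f(A)$. Let $N\to\infty$ in the estimate above.
\end{proof}

\section{Comparison with the original formulation}\label{sec comparison}

The following remarks are not used in the proofs. They explain why Theorems \ref{thm main} and \ref{thm loc} contain Theorems 6.1 and 6.4 of \cite{KW}. All numbers and formulas from \cite{KW} refer to its arXiv version.

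\begin{rem}[Two misprints]
In \cite{KW}, the weight in (6) is printed as $\langle\Re z/\Im z\rangle^{\alpha}(\Re z)^{-1/2}$. Condition (8) is printed with the same sum as ours, but with $m<\alpha-\frac12<m+1$.

Neither version can be equivalent to (1). Take $X=\C$ and $A=1$, so that (1) holds. The printed family in (6) has modulus at least $(\Re z)^{-1/2}e^{-\Re z}$. The printed family in (8) has size $|s|^{m-\alpha}$ near $0$, with $m-\alpha<-\frac12$. Neither is square integrable.

Our weight in (6) is the one given by the polar coordinates used in the proof in \cite{KW}. Our choice of $m$ in (8) is the one for which the Mellin integral used there converges.
\end{rem}

\begin{rem}[Domains]
The definition of $R[L^2]$-boundedness makes sense with any dense subspace of the common domain in place of $D$, and Lemma \ref{lem scalar} remains valid. By that lemma and Fatou's lemma, the choice is irrelevant for families of bounded operators, such as those in (2)--(6). For the wave families, each $N(s)g(A)$ is bounded. So the same argument shows that $D$ may be replaced by $g(A)D_0$ for any dense subspace $D_0$ of $X$.

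In \cite{KW}, conditions (7) and (8) also require an auxiliary calculus, namely a bounded map from some $\mathcal W^b_2$ to $B(D(A^\theta)\cap R(A^\theta),X)$ that is compatible with the holomorphic calculus. This requirement follows from (1) by restriction. The wave operators are then considered on a dense core $D_A$, spanned by vectors $h(A)y$ with $h\in C_c^\infty(\R_+)$. Since $g$ is smooth and has no zeros on $\R_+$, we have $g(A)D_A=D_A$. On $D_A$, their wave operators agree with ours by the product rule. Hence their conditions imply our (7) and (8), and follow from (1).

Finally, for $f\in\Ha$ our operator $f(A)$ satisfies $f(A)h(A)=(fh)(A)$ for $h\in C_c^\infty(\R_+)$. When it is bounded, it is therefore the operator defined in \cite{KW}.
\end{rem}

\end{document}
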